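# A short proof of the Braga–Oikhberg theorem on the coarse geometry of operator spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braga and Oikhberg constructed separable operator spaces $X$ and $Y$ whose bounded subsets are almost completely coarsely equivalent, and such that $X$ embeds into $Y$ isomorphically but not almost completely isomorphically. We give an elementary proof with a new example. Our $X$ and $Y$ are the same Banach space, and differ only in whether one coordinate is written as a row or as a column. The coarse equivalences are explicit perturbations of coordinate permutations, and one row matrix rules out the linear embeddings. No theorem about operator spaces is used.

## 1. Introduction

Scalars are complex. An *operator space* is a closed subspace $X\subset B(H)$. The space $M_n(X)$ of $n\times n$ matrices over $X$ carries the norm of $B(H^{\oplus n})$. For any map $f\colon X\to Y$, linear or not, put $f_n([a_{ij}])=[f(a_{ij})]$. The following notions come from [3] and [2], respectively.

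* $X$ *almost completely isomorphically embeds* into $Y$ if there are $K\ge1$ and linear maps $u^n\colon X\to Y$ such that
$$K^{-1}\|a\|\le\|u^n_n(a)\|\le K\|a\|\qquad(n\in\mathbb N,\ a\in M_n(X)).$$

* The *bounded subsets of $X$ and $Y$ are almost completely coarsely equivalent* if there are bijections $f^n\colon X\to Y$, with inverses $g^n$, such that the maps $f^n_n$ and $g^n_n$, restricted to the closed balls of radius $n$ about $0$ in $M_n(X)$ and $M_n(Y)$, are equi-coarse embeddings.

Here a family of maps consists of *equi-coarse embeddings* if for every $r>0$ there is $t>0$ such that every map $F$ in the family satisfies
$$\|a-b\|\le r\ \Rightarrow\ \|F(a)-F(b)\|\le t,\qquad \|a-b\|\ge t\ \Rightarrow\ \|F(a)-F(b)\|\ge r.$$

### Previous results

Braga [2, Theorem 1.8] found nonseparable operator spaces that are equivalent in this sense, with one embedding into the other isomorphically but not completely isomorphically. He left open whether almost complete embeddings could also be excluded. The main theorem of Braga and Oikhberg excludes them, with separable spaces.

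**Theorem A** ([4, Theorem 1.4]). *There are separable operator spaces $X$ and $Y$ such that*

1. *$X$ isomorphically embeds into $Y$;*
2. *$X$ does not almost completely isomorphically embed into $Y$;*
3. *the bounded subsets of $X$ and $Y$ are almost completely coarsely equivalent.*

The proof in [4] is the only earlier one I know of. There $Y$ is an operator space $\ell_1$-sum of renormings of $\mathrm{MAX}(L_1)$. Part 3 is quoted from [2, Theorem 4.3]. Part 2 starts with a strict singularity and gliding hump argument, and then averages over a torus to produce a completely unconditional sequence. It finishes with Pisier's vector-valued Schatten classes [8] and a result of Oikhberg [7, Proposition 4.3] that compares such sequences with the basis of $R+C$.

### What is new

We give a short direct proof of a stronger statement.

**Theorem B.** *There are separable operator spaces $X$ and $Y$ with the following properties.*

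1. *$X$ and $Y$ are linearly isometric.*
2. *Let $u$ be a bounded linear map from $X$ to $Y$, or from $Y$ to $X$. If $\|u_n(a)\|\ge c\|a\|$ for all $n\times n$ matrices $a$, then $\|u\|\ge c\sqrt n$.*
3. *For every $n$ there is a bijection $f\colon X\to Y$ such that*
$$\big|\,\|f_n(a)-f_n(b)\|-\|a-b\|\,\big|\le \frac1n\qquad\text{for all } a,b\in M_n(X)\text{ with }\|a\|,\|b\|\le n,$$
*and the same estimate holds for $f^{-1}\colon Y\to X$.*

Theorem A follows at once. By part 2, an almost complete isomorphic embedding in either direction would give $K^2\ge\sqrt n$ for all $n$. The amplifications in part 3 are equi-coarse embeddings with $t=r+1$.

Besides the open mapping theorem, the proof uses two textbook facts [1, Section 2.3]:

* Every separable Banach space is the image of $\ell_1$ under a bounded linear map.
* (Schur's theorem.) Every weakly null sequence in $\ell_1$ is norm null.

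The first fact is also used in [4]. None of the operator space tools listed above is needed, and part 3 is proved here rather than quoted.

**Credit for ideas.** Building coarse equivalences from nonlinear sections of rescaled quotient maps is Kalton's method [5], which Braga [2] adapted to operator spaces. Section 3 is also guided by Ostrovskii's observation that nonisomorphic Banach spaces can have arbitrarily close isometric copies. See [6] for this and for its roots in work of Douady and Kadets. Distinguishing row space from column space by a single row or column is standard; compare [2, Section 3].

## 2. The spaces

### Rows and columns

In any operator space,
$$\max_{i,j}\|a_{ij}\|\le\|[a_{ij}]\|\le\sum_{i,j}\|a_{ij}\|.\tag{1}$$
We regard a row or column of length $n$ as an $n\times n$ matrix by padding it with zeros.

Let $(e_i)$ be the usual basis of $\ell_2$. The *row space* $R$ is $\ell_2$ with each vector written as the first row of an otherwise zero matrix in $B(\ell_2)$. The *column space* $C$ uses the first column instead. For $\xi_1,\dots,\xi_n\in\ell_2$,
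$$\big\|[\xi_1\ \cdots\ \xi_n]\big\|_{M_n(R)}=\Big(\sum_k\|\xi_k\|^2\Big)^{1/2},\qquad
\big\|[\xi_1\ \cdots\ \xi_n]\big\|_{M_n(C)}=\sup_{\sum|\lambda_k|^2\le1}\Big\|\sum_k\lambda_k\xi_k\Big\|.\tag{2}$$
Indeed, the first operator is one long row of scalars, and the second is the scalar matrix with columns $\xi_1,\dots,\xi_n$. If the $\xi_k$ are stacked in a column instead, the same formulas hold with $R$ and $C$ exchanged.

### One Banach space

Let $E=c_0(\mathbb Z;\ell_2)$ be the space of sequences $x=(x_m)_{m\in\mathbb Z}$ in $\ell_2$ with $\|x_m\|\to0$ as $|m|\to\infty$, under the supremum norm. Define $D\colon E\to E$ by
$$(Dx)_0=0,\qquad (Dx)_m=\frac{x_m}{|m|}\quad(m\ne0).$$

Since $E$ is separable, there is a bounded linear surjection $Q\colon\ell_1\to E$. Multiply $Q$ by a large constant. By the open mapping theorem we can then choose a map $s\colon E\to\ell_1$ with
$$Qs(x)=x,\qquad\|s(x)\|\le\|x\|\qquad(x\in E).$$
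The map $s$ need not be linear or continuous. Put
$$V=\{(x,z)\in E\oplus_\infty\ell_1:\ Dx=Qz\}.$$
This is a closed subspace of a separable Banach space.

### Two operator space structures

Fix any isometric representation of $\ell_1$ as a space of Hilbert space operators. Represent $(x,z)\in E\oplus_\infty\ell_1$ as the block-diagonal operator with blocks $z$ and $x_m$ $(m\in\mathbb Z)$, where $x_m$ is written as a row or a column according to this table:

| | $m<0$ | $m=0$ | $m>0$ |
|---|:---:|:---:|:---:|
| $\widetilde X$ | $C$ | $R$ | $R$ |
| $\widetilde Y$ | $C$ | $C$ | $R$ |

This gives two operator spaces $\widetilde X$ and $\widetilde Y$, both equal to $E\oplus_\infty\ell_1$ as Banach spaces. In each of them, the norm of a matrix is the supremum of the norms of its coordinate matrices: one for each $m\in\mathbb Z$, and one for $\ell_1$.

**Let $X$ be $V$ as a subspace of $\widetilde X$, and let $Y$ be $V$ as a subspace of $\widetilde Y$.** Both spaces are separable, and part 1 of Theorem B holds by construction.

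## 3. The coarse equivalences: proof of part 3

Fix $n$ and put $N=4n^4$. Let $U\colon E\to E$ move coordinates one step along the chain of positions
$$\cdots\to-N-1\to-N\to0\to N\to N+1\to\cdots,$$
leaving those with $0<|m|<N$ in place. This permutation carries $\{m\ge0\}$ onto $\{m>0\}$, and $\{m<0\}$ onto $\{m\le0\}$. So it matches rows with rows and columns with columns. Hence
$$T\colon\widetilde X\to\widetilde Y,\qquad T(x,z)=(Ux,z),$$
is a linear bijection and $T_n$ is an isometry.

The coordinates of $D(U^{\pm1}x-x)$ vanish for $|m|<N$, so
$$\|DU^{\pm1}x-Dx\|\le\frac2N\|x\|.\tag{3}$$
Thus $T$ nearly preserves the equation defining $V$. We correct the error with $s$. For $(x,z),(y,w)\in V$, put
$$f(x,z)=\big(Ux,\ z+s(DUx-Dx)\big),\qquad g(y,w)=\big(U^{-1}y,\ w-s(Dy-DU^{-1}y)\big).$$
Applying $Q$ to the second components gives $DUx$ and $DU^{-1}y$, so both maps take values in $V$. When $y=Ux$, the two arguments of $s$ coincide. Therefore $f\colon X\to Y$ and $g\colon Y\to X$ are mutually inverse bijections. By (3),
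$$\|f(v)-Tv\|\le\frac2N\|v\|,\qquad\|g(v)-T^{-1}v\|\le\frac2N\|v\|\qquad(v\in V).$$

If $a\in M_n(X)$ and $\|a\|\le n$, then (1) gives
$$\|f_n(a)-T_n(a)\|_{M_n(\widetilde Y)}\le n^2\cdot\frac{2n}{N}=\frac1{2n}.$$
Since $T_n$ is an isometry, any two such matrices $a,b$ satisfy
$$\big|\,\|f_n(a)-f_n(b)\|-\|a-b\|\,\big|\le\frac1n.$$
The same argument applies to $g$ and $T^{-1}$. ∎

## 4. The linear obstruction: proof of part 2

Since $D$ annihilates coordinate $0$, the space $V$ contains every pair $(x,0)$ with $x$ supported at $m=0$. These pairs form a copy of $R$ in $X$ and a copy of $C$ in $Y$, with the same matrix norms as $R$ and $C$. We regard the vectors $e_i$ as elements of this subspace.

Let $u\colon X\to Y$ be as in part 2, and write $ue_i=(x^i,z^i)$. The sequence $(e_i)$ is weakly null, so $\|z^i\|\to0$ by Schur's theorem. Since $Dx^i=Qz^i$, it follows that
$$\lim_{i\to\infty}\|x^i_m\|=0\qquad\text{for each }m\neq0.\tag{4}$$

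Fix $\delta>0$ and let
$$A_i=\{m\ne0:\ \|x^i_m\|>\delta\}.$$
Each $A_i$ is finite because $x^i\in E$. By (4), any given finite set is disjoint from $A_i$ for all large $i$. So we can choose $i_1<\dots<i_n$ such that the sets $A_{i_k}$ are pairwise disjoint and $\|z^{i_k}\|\le\delta$ for every $k$.

By (2), the row
$$a=[e_{i_1}\ \cdots\ e_{i_n}]\in M_n(X)$$
has norm $\sqrt n$. We estimate $u_n(a)$ one coordinate at a time.

* In the $\ell_1$ coordinate, its norm is at most $n\delta$, by (1).
* In a coordinate $m\ne0$, every entry has norm at most $\|u\|$, and at most one has norm greater than $\delta$. By (1), its norm is at most $\|u\|+n\delta$.
* Coordinate $0$ of $Y$ is a column space. By (2), the norm there is
$$\sup_{\sum|\lambda_k|^2\le1}\Big\|\sum_k\lambda_kx_0^{i_k}\Big\|\le\sup_{\sum|\lambda_k|^2\le1}\Big\|u\Big(\sum_k\lambda_ke_{i_k}\Big)\Big\|\le\|u\|.$$

Therefore
$$c\sqrt n\le\|u_n(a)\|\le\|u\|+n\delta.$$
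Letting $\delta\to0$ gives $\|u\|\ge c\sqrt n$.

For $u\colon Y\to X$, stack the vectors $e_{i_k}$ in a column instead. The argument is then identical, with $R$ and $C$ exchanged. This proves Theorem B, and with it Theorem A. ∎
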